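\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=25mm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\EKP}{EKP}
\DeclareMathOperator{\ESP}{ESP}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{Theorem}[proposition]{Theorem}
\newtheorem{Lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{LemmaS}{Lemma}[section]
\newtheorem*{TheoremN}{Theorem}
\newtheorem*{corollaryN}{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
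\newtheorem*{example}{Example}
\setlist[enumerate]{label=$(\alph*)$,topsep=0.2em,itemsep=0em}

\begin{document}

\title[Kronecker modules and minimum output rank]
{Kronecker modules and the minimum output rank of quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cubitt, Harrow, Leung, Montanaro and Winter showed that the minimum output
rank of quantum channels is not multiplicative. We determine the order of
magnitude of this failure. For $r,s\geq 2$ we construct channels of minimum
output ranks $r$ and $s$ whose product has minimum output rank $2(r+s-2)$,
which is the least possible value for channels with $r$ and $s$ Kraus
operators. We also construct channels of arbitrarily large minimum output rank
whose regularized minimum output rank is less than $4$. The proofs, phrased with
Bissinger's test modules for the generalized Kronecker algebra, use K3 surfaces
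and complete intersections.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Phi(\rho)=\sum_{i=1}^r A_i\rho A_i^*$ be a quantum channel between
finite-dimensional Hilbert spaces, and let $H_p^{\min}(\Phi)$ be the least
R\'enyi entropy of order $p\geq 0$, in bits, of an output of $\Phi$. It was
conjectured for a long time that $H_p^{\min}$ is additive on tensor products.
Hayden and Winter \cite{HW} disproved this for $p>1$, and Hastings \cite{Has}
for $p=1$. For $p>1$ the failure is essentially as large as possible: the
entropy of a product can be close to that of a single factor \cite{HW}. For
many copies one may still hope for weak additivity, that is, for a lower bound
on $\frac1nH_p^{\min}(\Phi^{\otimes n})$ by a fixed multiple of
$H_p^{\min}(\Phi)$. Montanaro \cite{Mon} proved bounds of this kind for random
channels and $p>1$.

For $p=0$ the entropy is the logarithm of the rank. In \cite{CHLMW} the authors
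found channels with non-multiplicative minimum output rank; in their explicit
example two channels of minimum output rank $3$ have a product with an output
of rank $8$. This leaves two questions, which to our knowledge have remained
open. Can the failure at $p=0$ be essentially maximal, as it is for $p>1$? Does
weak additivity hold at $p=0$? We show that the answers are yes and no.

The operators $A_1,\ldots,A_r$ define a module $M$ for the generalized
Kronecker algebra $\cK_r$. We write $\mu(M)$ for the minimum output rank, and
$M\boxtimes M'$ for the module of a product channel. Both make sense over any
algebraically closed field $k$. Building on work of Worch \cite{Wor} on the
equal kernels property, Bissinger \cite{Bis} described the modules with the
equal $d$-socle property by the vanishing of $\Hom(X_U,-)$ for a family of test
modules $X_U$ indexed by a Grassmannian. In our notation these are the modules
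with $\mu(M)>r-d$. The two questions therefore ask how his classes behave under
tensor products, which is not considered in \cite{Bis}. We prove the following.

\begin{TheoremN}\
\begin{enumerate}
\item Let $k=\CC$ and $r,s\geq 2$. As $M$ ranges over the $\cK_r$-modules with
$\mu(M)=r$ and $M'$ over the $\cK_s$-modules with $\mu(M')=s$, the least value
of $\mu(M\boxtimes M')$ is $2(r+s-2)$.
\item For all $n\geq 1$ and $\varepsilon>0$ there are Kronecker modules $M$
with $\mu(M)$ arbitrarily large and
$\mu(M^{\boxtimes n})\leq\mu(M)^{1+\varepsilon}$.
\item For all $N,m\geq 1$ there is a Kronecker module $M$ such that
\[ \mu(M^{\boxtimes j})=N^j\ \text{ for } 1\leq j\leq m,
\qquad\text{but}\qquad \lim_{n\to\infty}\mu(M^{\boxtimes n})^{1/n}<4. \]
\end{enumerate}
\end{TheoremN}

The minimum output rank of a product is at least that of each factor. Hence the
value in $(a)$ is optimal up to a factor $4$ among all channels, and the
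exponent in $(b)$ cannot be taken below $1$.

Our constructions resemble \cite{Bis} in that a bounded family of test objects
can be made to have no maps to a module by shifting the module far enough. In
\cite{Bis} the shift is the inverse Auslander--Reiten translation. Here
we shift in categories that carry a
commutative multiplication. For $(a)$ the test objects are curves on a K3
surface, and we twist by a line bundle. For $(b)$ and $(c)$ they are quotients
of a polynomial ring, and we raise the degree. In both cases commutativity
forces many products of Kraus operators to agree on a suitable input.

Some ingredients have well-known precedents. The input used for $(a)$ is the
identity tensor, as in \cite{HW,CHLMW}, and the lower bound in $(a)$ is a rank
two version of Hopf's lemma on nonsingular bilinear maps. Multiplication of
polynomials is a familiar source of entangled subspaces and is used for $p>1$
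in \cite{DL}. The small marginals of our many-party inputs resemble those of
the antisymmetric states in \cite{CSW}.

Passing back to channels, we obtain:

\begin{corollaryN}
For every $N\geq2$ there is a channel $\Phi$ of minimum output rank $N$ such
that $\Phi\otimes\Phi$ has minimum output rank $4N-4$. In particular,
$H_p^{\min}(\Phi\otimes\Phi)<H_p^{\min}(\Phi)+2$ for all sufficiently small
$p\geq0$.
\end{corollaryN}

\begin{corollaryN}
For every $h>0$ there is a channel $\Phi$ with $H_p^{\min}(\Phi)>h$ for all
sufficiently small $p\geq 0$ and
$\lim_n\frac1nH_p^{\min}(\Phi^{\otimes n})<2$ for all $p\geq0$.
\end{corollaryN}

\noindent The range of $p$ depends on the channel. We make no claim about the
size of the failure at a fixed $p>0$, and in particular none about the von
Neumann entropy.

\section{Preliminaries}

The field $k$ is algebraically closed, and all Kronecker modules are
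finite-dimensional. In Sections 3 and 5 we take $k=\CC$; elsewhere the
characteristic is arbitrary.

Let $V$ be a vector space of dimension $r\geq1$, which we regard as the span of
the arrows of the $r$-Kronecker quiver. A $\cK_r$-module $M$ consists of vector
spaces $M_1,M_2$ and a bilinear map $V\times M_1\to M_2$, $(v,x)\mapsto vx$. We
call $V$ the arrow space of $M$. The dual module $DM$ has $(DM)_1=M_2^*$ and
$(DM)_2=M_1^*$, and the arrows act by the transposed maps.

\begin{Definition}
The \textbf{minimum rank} of a module $M$ with $M_1\neq0$ is
\[ \mu(M):=\min\{\dim_k Vx \mid 0\neq x\in M_1\}. \]
Let $M'$ be a module with arrow space $V'$. The \textbf{product}
$M\boxtimes M'$ has arrow space $V\otimes V'$ and is given by
$(M\boxtimes M')_i:=M_i\otimes M_i'$ and
$(v\otimes v')(x\otimes x'):=vx\otimes v'x'$.
\end{Definition}

If $\mu(M)\geq1$, then $M_1$ embeds into $\Hom_k(V,M_2)$, and $\mu(M)$ is the
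least rank of a non-zero matrix in this subspace. In these terms $\boxtimes$ is
the tensor product of matrix spaces.

\begin{LemmaS}\label{basic}
Let $M,M'$ be modules of positive minimum rank.
\begin{enumerate}
\item If they have the same arrow space, then
$\mu(M\oplus M')=\min\{\mu(M),\mu(M')\}$.
\item We have
$\max\{\mu(M),\mu(M')\}\leq\mu(M\boxtimes M')\leq\mu(M)\mu(M')$.
\end{enumerate}
\end{LemmaS}

\begin{proof}
$(a)$ The space $V(x,x')$ projects onto $Vx$ and onto $Vx'$. This gives one
inequality, and the vectors $(x,0)$ and $(0,x')$ give the other.

$(b)$ For the upper bound use vectors $x\otimes x'$. Now let
$0\neq z\in M_1\otimes M_1'$. Since $\mu(M')\geq1$, the functionals
$\xi\circ v'$ with $\xi\in(M_2')^*$ and $v'\in V'$ span $(M_1')^*$. Choose
$\xi,v'$ with $y:=(1\otimes\xi v')z\neq0$. Then $1\otimes\xi$ maps
$(V\otimes v')z$ onto $Vy$, so $\dim_k(V\otimes V')z\geq\mu(M)$. The other
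factor is treated in the same way.
\end{proof}

\noindent By $(b)$ and Fekete's lemma, a module of positive minimum rank has a
\textbf{regularized minimum rank}
\[ \mu_\infty(M):=\lim_{n\to\infty}\mu(M^{\boxtimes n})^{1/n}
=\inf_{n\geq1}\mu(M^{\boxtimes n})^{1/n}. \]

\section{Modules of large minimum rank}

\subsection{Test modules}
We recall the modules of \cite[2.2]{Bis} in a form that does not require a
choice of basis.

\begin{Definition}
For a subspace $U\subseteq V$, the \textbf{test module} $X_U$ is given by
$(X_U)_1:=k$, $(X_U)_2:=V/U$ and $v\cdot1:=v+U$.
\end{Definition}

A homomorphism $X_U\to M$ is determined by the image of $1$, and this can be
any vector annihilated by $U$. Hence
\begin{equation}\label{hom}
\Hom(X_U,M)\cong\{x\in M_1\mid Ux=0\},\qquad
\Hom(X_U,DM)\cong(M_2/UM_1)^*.
\end{equation}
The next statement is a reformulation of \cite[2.3.3]{Bis}.

\begin{proposition}\label{test}
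Let $M$ be a $\cK_r$-module with $M_1\neq0$, and let $1\leq N\leq r$. Then
$\mu(M)\geq N$ if and only if $\Hom(X_U,M)=0$ for all subspaces $U\subseteq V$
of codimension $N-1$.
\end{proposition}

\begin{proof}
The annihilator of $x\in M_1$ in $V$ has codimension $\dim_kVx$. It therefore
contains a subspace of codimension $N-1$ exactly when $\dim_kVx<N$. Now apply
\eqref{hom}.
\end{proof}

\begin{Remark}
For modules of positive minimum rank and $1\leq d<r$, membership in the class
$\ESP_d$ of \cite{Bis} thus means $\mu(M)\geq r-d+1$. In particular $\mu(M)=r$
if and only if every $0\neq v\in V$ acts injectively on $M_1$. This is the
equal kernels property, and we then write $M\in\EKP$.
\end{Remark}

\subsection{A lower bound for equal kernels modules}
In the class $\EKP$ the lower bound of \ref{basic} can be improved.

\begin{proposition}\label{lower}
Let $r,s\geq2$, let $M$ be a $\cK_r$-module with $\mu(M)=r$, and let $M'$ be a
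$\cK_s$-module with $\mu(M')=s$. Then $\mu(M\boxtimes M')\geq2(r+s-2)$.
\end{proposition}

\begin{proof}
Let $0\neq z\in M_1\otimes M_1'$. We regard $z$ as a linear map
$(M_1')^*\to M_1$ and denote its image by $Y\neq0$. For $v\in V$ and $w\in V'$
the tensor $(v\otimes w)z$ is the map $v\circ z\circ w^*$. If $w\neq0$, then
$w^*\colon(M_2')^*\to(M_1')^*$ is surjective, so this map has image $vY$.

We claim that no tensor of rank $1$ or $2$ in $V\otimes V'$ annihilates $z$.
For rank $1$ this is clear, because $vY\neq0$ for $v\neq0$. Suppose that
$(v_1\otimes w_1+v_2\otimes w_2)z=0$, with $v_1,v_2$ linearly independent and
$w_1,w_2\neq0$. Comparing images gives $v_1Y=v_2Y$. As $v_1$ is injective,
$v_1^{-1}v_2$ is an endomorphism of $Y$. An eigenvector with eigenvalue
$\lambda$ is annihilated by $v_2-\lambda v_1\neq0$. This contradicts
$M\in\EKP$.

The tensors of rank at most $2$ form a closed cone of dimension $2(r+s-2)$ in
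$V\otimes V'$, see \cite[12.2]{Har}. The annihilator of $z$ is a linear
subspace that meets this cone only in $0$. Its codimension, which equals
$\dim_k(V\otimes V')z$, is therefore at least $2(r+s-2)$.
\end{proof}

\section{Products of two modules}

In this section $k=\CC$. We show that the bound in \ref{lower} is attained for
all $r$ and $s$.

\subsection{A family of K3 surfaces}
We write line bundles additively, and we use the following standard facts, see
\cite[2.9]{Mor} and \cite[Chapters 1, 2, 8, 14]{Huy}.
\begin{enumerate}[label=(K\arabic*)]
\item Every even lattice of signature $(1,1)$ is isometric to the Picard
lattice of a complex projective K3 surface.
\end{enumerate}
Let $S$ be such a surface.
\begin{enumerate}[label=(K\arabic*),start=2]
\item A class of positive square in $\Pic S$ is carried to a nef class by some
isometry of $\Pic S$, namely a product of reflections and $\pm1$.
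\item For $F\in\Pic S$ we have $\chi(F)=\frac12F^2+2$ and $h^2(F)=h^0(-F)$. If
$F$ is nef and $F^2>0$, then $h^0(F)=\chi(F)$.
\item An integral curve $C\subseteq S$ satisfies $C^2\geq-2$, and its dualizing
sheaf is $\mathcal O_S(C)|_C$.
\end{enumerate}

\begin{proposition}\label{surface}
For $r,s\geq3$ there is a projective K3 surface $S$ with
$\Pic S=\ZZ L\oplus\ZZ L'$ such that the following statements hold.
\begin{enumerate}
\item $L^2=2r-4$, $(L')^2=2s-4$ and $L\cdot L'=r+s-2$.
\item Every divisor in $|L|$ or in $|L'|$ is an integral curve.
\item $h^0(L)\geq r$, $h^0(L')\geq s$ and $h^0(L+L')=2(r+s-2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\alpha:=r-2\geq1$ and $\beta:=s-2\geq1$. The lattice described in $(a)$ is
even and has determinant $4\alpha\beta-(\alpha+\beta+2)^2<0$. The class
$H:=L+L'$ has square $4(\alpha+\beta+1)>0$. By (K1) and (K2) we can realize the
lattice as $\Pic S$ in such a way that $H$ is nef.

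Let $C$ be an integral curve of class $aL+bL'$. We claim that $a+b\geq1$.
Direct computation gives
\[ \tfrac12C^2=(a+b)(\alpha a+\beta b)+2ab,\qquad
C\cdot H=2(\alpha a+\beta b)+(a+b)(\alpha+\beta+2). \]
Suppose that $a+b\leq0$. Then $C\cdot H\geq0$ yields $\alpha a+\beta b\geq0$.
Since $(a,b)\neq(0,0)$, these two inequalities force $ab<0$. Hence
$\frac12C^2\leq2ab\leq-2$, contrary to (K4).

It follows that an effective divisor of class $aL+bL'$ has at most $a+b$
components, counted with multiplicity. This proves $(b)$, and it shows that
$-L$ and $-L'$ are not effective. Now (K3) gives $h^0(L)\geq\chi(L)=r$,
$h^0(L')\geq\chi(L')=s$ and $h^0(H)=2(\alpha+\beta+1)+2=2(r+s-2)$.
\end{proof}

\subsection{Test sheaves}
Let $S,L,L'$ be as in \ref{surface}. Choose subspaces $V\subseteq H^0(L)$ and
$V'\subseteq H^0(L')$ of dimensions $r$ and $s$. The structure sheaves of the
curves in these two linear systems will take the place of the test modules. All
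curves in one system are integral and have the same class, so a single twist
deals with them simultaneously.

\begin{Lemma}\label{twist}
There is $E\in\Pic S$ with $(E+L)\cdot L<0$, $(L'-E)\cdot L'<0$ and
$H^1(E)\neq0$.
\end{Lemma}

\begin{proof}
The intersection form is non-degenerate, so there is a class $E_0$ with
$E_0\cdot L<0<E_0\cdot L'$. It is orthogonal to
$(E_0\cdot L')L-(E_0\cdot L)L'$, which has positive square by
\ref{surface}$(a)$. As the signature is $(1,1)$, we get $E_0^2<0$. For large
$m$ the class $E:=mE_0$ satisfies both inequalities and $\chi(E)<0$. The latter
implies $H^1(E)\neq0$.
\end{proof}

\begin{Theorem}\label{two}
For all $r,s\geq2$ there are a $\cK_r$-module $M$ and a $\cK_s$-module $M'$
with
\[ \mu(M)=r,\qquad\mu(M')=s,\qquad\mu(M\boxtimes M')=2(r+s-2). \]
\end{Theorem}

\begin{proof}
If $r=2$ or $s=2$, then $2(r+s-2)=rs$, and we take the module $X_{\{0\}}$ for
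both factors. Let $r,s\geq3$ and choose $E$ as in \ref{twist}. Multiplication
by sections defines a module $M$ with arrow space $V$ and a module $T$ with
arrow space $V'$, where
\[ M_1:=H^1(E),\quad M_2:=H^1(E+L),\qquad T_1:=H^1(E-L'),\quad T_2:=H^1(E). \]
We put $M':=DT$.

Let $0\neq v\in V$ have divisor $C$. The sequence
$0\to E\to E+L\to(E+L)|_C\to0$ yields an exact sequence
\[ H^0(C,(E+L)|_C)\longrightarrow H^1(E)\stackrel{v}{\longrightarrow}
H^1(E+L). \]
The first term vanishes, since a line bundle of negative degree on an integral
curve has no sections. By \eqref{hom} we get $\Hom(X_{\langle v\rangle},M)=0$,
and \ref{test} gives $\mu(M)=r$.

Let $0\neq w\in V'$ have divisor $C'$. In the same way we obtain an exact
sequence
\[ H^1(E-L')\stackrel{w}{\longrightarrow}H^1(E)\longrightarrow
H^1(C',E|_{C'}). \]
By (K4) the last term is dual to $H^0(C',(L'-E)|_{C'})$, which vanishes for the
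same reason. Hence $\Hom(X_{\langle w\rangle},M')\cong(T_2/wT_1)^*=0$ and
$\mu(M')=s$.

Finally, let $z$ be the identity in $M_1\otimes M_1'=\End_k(H^1(E))$. The
element $(v\otimes w)z$ of $M_2\otimes M_2'=\Hom_k(H^1(E-L'),H^1(E+L))$ is
multiplication by $vw\in H^0(L+L')$. Consequently
\[ \dim_k(V\otimes V')z\leq h^0(L+L')=2(r+s-2). \]
The opposite inequality for $\mu(M\boxtimes M')$ is \ref{lower}.
\end{proof}

\noindent Together with \ref{lower} this proves part $(a)$ of the main theorem.

\begin{corollary}\label{square}
For every $N\geq2$ there is a $\cK_N$-module $Q$ with $\mu(Q)=N$ and
$\mu(Q\boxtimes Q)=4N-4$.
\end{corollary}

\begin{proof}
Apply \ref{two} with $r=s=N$, identify the two arrow spaces, and put
$Q:=M\oplus M'$. Then $\mu(Q)=N$ by \ref{basic}, and $M\boxtimes M'$ is a direct
summand of $Q\boxtimes Q$. Now use \ref{basic} and \ref{lower}.
\end{proof}

\section{Higher tensor powers}

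\subsection{Complete intersections}
The field $k$ is again arbitrary. Fix integers $n,a,c\geq1$ and put
\[ \nu:=n+c,\qquad R:=k[x_1,\ldots,x_\nu],\qquad V:=R_a,\qquad
N:=\binom{a+c}{c}. \]
Since $\nu\geq c+1$, we have $N\leq\dim_kV$. Let $\cG$ be the Grassmannian of
subspaces of codimension $N-1$ in $V$. The test objects are now the rings
$R/UR$ with $U\in\cG$. We write $Z(\cdot)$ for the zero set in $\PP^{\nu-1}$ of
a collection of forms, and we use two elementary facts.
\begin{enumerate}[label=(R\arabic*)]
\item Let $Y\subseteq\PP^{\nu-1}$ be closed and irreducible of dimension at
least $j$. Then the forms in $R_t$ that vanish on $Y$ have codimension at least
$\binom{t+j}{j}$. Indeed, some $j+1$ of the variables are algebraically
independent in the homogeneous coordinate ring of $Y$.
\item Forms $h_1,\ldots,h_\nu$ of positive degrees $d_1,\ldots,d_\nu$ without a
common zero are a regular sequence. The ring $R/(h_1,\ldots,h_\nu)$ then has
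Hilbert series $\prod_i(1+u+\cdots+u^{d_i-1})$, so it is non-zero precisely in
the degrees $0,\ldots,\sum_i(d_i-1)$.
\end{enumerate}

We first reduce all the sets $Z(U)$ to finite sets, using a number of forms
that does not depend on $n$.

\begin{Lemma}\label{finite}
There are $\delta\geq a$ and $f_1,\ldots,f_{c-1}\in R_\delta$ such that
$\dim Z(f_1,\ldots,f_{c-1})=n$ and $Z(U,f_1,\ldots,f_{c-1})$ is finite for every
$U\in\cG$.
\end{Lemma}

\begin{proof}
Let $\delta:=\max\{a,\dim\cG\}$. We choose the forms one at a time so that, for
$0\leq j\leq c-1$,
\[ \dim Z(f_1,\ldots,f_j)=\nu-1-j,\qquad
\dim Z(U,f_1,\ldots,f_j)\leq c-1-j\quad\text{for all }U\in\cG. \]
For $j=0$ this follows from (R1), because $U$ has codimension less than
$\binom{a+c}{c}$.

Let $1\leq j\leq c-1$, and suppose that $f_1,\ldots,f_{j-1}$ have been chosen.
The set
\[ \Gamma:=\{(U,f)\in\cG\times R_\delta\mid
\dim Z(U,f_1,\ldots,f_{j-1},f)\geq c-j\} \]
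is closed, by semicontinuity of fibre dimension in a projective family. If
$(U,f)\in\Gamma$, then $f$ vanishes on one of the finitely many components of
dimension $c-j\geq1$ of $Z(U,f_1,\ldots,f_{j-1})$. By (R1) every fibre of
$\Gamma$ over $\cG$ has codimension at least $\delta+1>\dim\cG$ in $R_\delta$.
Hence $\dim\Gamma<\dim R_\delta$. A general $f_j\in R_\delta$ therefore lies
outside the image of $\Gamma$, and it vanishes on no component of
$Z(f_1,\ldots,f_{j-1})$.
\end{proof}

Fix such forms, and put $e:=(\nu-1)(\delta-1)$. Choose an integer
\[ q\geq\max\{\delta,\ ne+n+1\} \]
and forms $g_0,\ldots,g_n\in R_q$ without a common zero on
$Z(f_1,\ldots,f_{c-1})$. This is possible because that set has dimension $n$.
We define
\[ I:=(f_1,\ldots,f_{c-1},g_0,\ldots,g_n),\qquad B:=R/I,\qquad t:=q+e. \]
The point of the construction is that the shift $e$ is independent of both $U$
and $q$.

\begin{proposition}\label{shift}
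The graded algebra $B$ has the following properties.
\begin{enumerate}
\item $(B/UB)_t=0$ for all $U\in\cG$.
\item $B_{nt}\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ The ideal $J:=(U,f_1,\ldots,f_{c-1})$ is generated in degrees at most
$\delta$. Thus $Z(J_\delta)=Z(J)$, and this set is finite by \ref{finite}. We
can therefore choose $h_1,\ldots,h_{\nu-1}\in J_\delta$ successively so that
$h_j$ vanishes on no positive-dimensional component of
$Z(h_1,\ldots,h_{j-1})$. Then $Y:=Z(h_1,\ldots,h_{\nu-1})$ is finite. Since
$q\geq\delta$, we have $Z(I_q)=Z(I)=\emptyset$, so some $h_\nu\in I_q$ vanishes
at no point of $Y$. By (R2) the ring $R/(h_1,\ldots,h_\nu)$ is zero in all
degrees greater than
\[ (\nu-1)(\delta-1)+q-1=t-1. \]
The assertion follows, because $B/UB=R/(I+J)$ is a quotient of this ring.

$(b)$ The ideal $I$ is generated by $\nu$ forms without a common zero. By (R2),
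$B$ is non-zero in all degrees from $0$ to $(n+1)(q-1)$. Our choice of $q$ gives
$(n+1)(q-1)\geq n(q+e)=nt$.
\end{proof}

\subsection{Collapse of the minimum rank}
Two graded pieces of $B$ now provide the required module.

\begin{Theorem}\label{many}
For all $n,a,c\geq1$ there is a Kronecker module $M$ with
\[ \mu(M)\geq\binom{a+c}{c}\qquad\text{and}\qquad
\mu(M^{\boxtimes n})\leq\binom{na+n+c-1}{n+c-1}. \]
\end{Theorem}

\begin{proof}
Let $T$ be the module with arrow space $V=R_a$, with $T_1:=B_{t-a}$ and
$T_2:=B_t$, on which the arrows act by multiplication. Put $M:=DT$. Then
$M_1=B_t^*\neq0$. For $U\in\cG$, \eqref{hom} and \ref{shift}$(a)$ give
\[ \Hom(X_U,M)\cong((B/UB)_t)^*=0. \]
Hence $\mu(M)\geq N$ by \ref{test}.

By \ref{shift}$(b)$ there is a non-zero functional $\lambda$ on $B_{nt}$. Define
$z\in M_1^{\otimes n}$ to be the multilinear form
\[ z(b_1,\ldots,b_n):=\lambda(b_1\cdots b_n),\qquad b_i\in B_t. \]
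The products $b_1\cdots b_n$ span $B_{nt}$, so $z\neq0$. For $v_i\in V$ and
$y_i\in B_{t-a}$ we have
\[ \big((v_1\otimes\cdots\otimes v_n)z\big)(y_1,\ldots,y_n)
=\lambda(v_1\cdots v_n\,y_1\cdots y_n). \]
Thus the map $V^{\otimes n}\to M_2^{\otimes n}$ given by the action on $z$
factors through the multiplication $V^{\otimes n}\to R_{na}$. Its rank is at
most $\dim_kR_{na}=\binom{na+\nu-1}{\nu-1}$.
\end{proof}

\begin{example}
For $n=2$, $a=1$ and $c=4$ we obtain a $\cK_6$-module with $\mu(M)\geq5$ and
$\mu(M\boxtimes M)\leq21$.
\end{example}

Letting $a$ or $n$ tend to infinity gives parts $(b)$ and $(c)$ of the main
theorem.

\begin{corollary}\label{fixed}
Let $n\geq1$ and $\varepsilon>0$. There are modules $M$ with $\mu(M)$
arbitrarily large and $\mu(M^{\boxtimes n})\leq\mu(M)^{1+\varepsilon}$.
\end{corollary}

\begin{proof}
Choose $c$ with $n+c-1<(1+\varepsilon)c$. The two bounds in \ref{many} are
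polynomials in $a$ of degrees $c$ and $n+c-1$, so all sufficiently large $a$
will do.
\end{proof}

\begin{corollary}\label{regular}
Let $N,m\geq1$. There is a module $Q$ with $\mu(Q^{\boxtimes j})=N^j$ for
$1\leq j\leq m$ and $\mu_\infty(Q)<4$.
\end{corollary}

\begin{proof}
Put $a:=1$ and $c:=N^m$. For $l\geq2n$ we have
$\binom{l+1}{n}\leq2\binom ln$, and therefore
\[ \binom{2n+c-1}{n}\leq2^{c-1}\binom{2n}{n}. \]
Since $\binom{2n}{n}/4^n$ tends to $0$, we can fix $n$ such that the right-hand
side is less than $4^n$. Then \ref{many} provides a module $M$ with
$\mu(M)>N^m$ and $\mu(M^{\boxtimes n})<4^n$.

Choose a subspace $U$ of codimension $N$ in the arrow space of $M$, and put
$Q:=M\oplus X_U$. The module $Q^{\boxtimes j}$ is the direct sum of all
products of $j$ factors taken from $\{M,X_U\}$. The summand $X_U^{\boxtimes j}$
has minimum rank $N^j$. Every other summand has minimum rank at least
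$\mu(M)>N^m$, by \ref{basic}$(b)$. So \ref{basic}$(a)$ gives
$\mu(Q^{\boxtimes j})=N^j$ for $j\leq m$, and also
$\mu_\infty(Q)\leq\mu(M^{\boxtimes n})^{1/n}<4$.
\end{proof}

\section{Quantum channels}

\subsection{Passage between modules and channels}
Let $k=\CC$. A channel is a map $\Phi(\rho)=\sum_{i=1}^rA_i\rho A_i^*$ whose
Kraus operators satisfy $\sum_iA_i^*A_i=1$. For a density matrix $\sigma$ we
put
\[ H_0(\sigma):=\log_2\rk\sigma,\qquad
H_p(\sigma):=\frac{1}{1-p}\log_2\tr\sigma^p\quad(p>0,\ p\neq1), \]
and $H_1$ is the von Neumann entropy. The number $H_p^{\min}(\Phi)$ is the
minimum of $H_p(\Phi(\rho))$ over all density matrices $\rho$. It is
subadditive, so the limit
$H_p^{\mathrm{reg}}(\Phi):=\lim_n\frac1nH_p^{\min}(\Phi^{\otimes n})$ exists.

Let $M$ be a $\cK_r$-module with $\mu(M)\geq1$. Choose a basis of $V$, let
$A_1,\ldots,A_r$ be the corresponding maps $M_1\to M_2$, and choose an inner
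product on $M_2$. The form
$\langle x,y\rangle:=\sum_i\langle A_ix,A_iy\rangle$ on $M_1$ is positive
definite, and with respect to it $\sum_iA_i^*A_i=1$. We obtain a channel
$\Phi_M$, and every channel with $r$ Kraus operators arises in this way. With
the product bases and inner products we have
$\Phi_{M\boxtimes M'}=\Phi_M\otimes\Phi_{M'}$.

\begin{Lemma}\label{passage}
Let $M$ be a module with $\mu(M)\geq1$.
\begin{enumerate}
\item The minimum output rank of $\Phi_M$ is $\mu(M)$.
\item $H_p^{\min}(\Phi_M)\leq\log_2\mu(M)$ for all $p\geq0$.
\item $H_p^{\min}(\Phi_M)$ tends to $\log_2\mu(M)$ as $p\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(a)$ The image of $\Phi_M(\rho)$ is the sum of the spaces $Vx$, with $x$ in
the image of $\rho$.

$(b)$ This follows from $(a)$, since $H_p\leq H_0$.

$(c)$ Put $N:=\mu(M)$. The $N$-th largest eigenvalue of $\Phi_M(\rho)$ is a
positive continuous function on the compact set of density matrices. It is
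therefore bounded below by some $\eta>0$. For $0<p<1$ this gives
$H_p^{\min}(\Phi_M)\geq(\log_2N+p\log_2\eta)/(1-p)$. Now use $(b)$.
\end{proof}

\subsection{Failure of additivity}
The following statement contains both corollaries of the introduction.

\begin{corollary}\label{channels}\
\begin{enumerate}
\item For every $N\geq2$ there is a channel $\Phi$ such that $\Phi$ and
$\Phi\otimes\Phi$ have minimum output ranks $N$ and $4N-4$. For all
sufficiently small $p\geq0$ it satisfies
$H_p^{\min}(\Phi\otimes\Phi)<H_p^{\min}(\Phi)+2$.
\item For all $n\geq1$ and $\varepsilon,h>0$ there is a channel $\Phi$ such
that, for all sufficiently small $p\geq0$, we have $H_p^{\min}(\Phi)>h$ and
$H_p^{\min}(\Phi^{\otimes n})\leq(1+\varepsilon)H_p^{\min}(\Phi)$.
\item For all $m\geq1$ and $h>0$ there is a channel $\Phi$ with
$H_p^{\mathrm{reg}}(\Phi)<2$ for all $p\geq0$, although
$\frac1jH_p^{\min}(\Phi^{\otimes j})>h$ for $1\leq j\leq m$ and all sufficiently
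small $p\geq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply \ref{passage} to the following modules and their tensor powers. For $(a)$
take the module of \ref{square}, and note that $\log_2(4N-4)<\log_2N+2$. For
$(b)$ take a module from \ref{fixed}, with $\varepsilon/2$ in place of
$\varepsilon$ and with $\mu(M)>2^h$. For $(c)$ take the module of
\ref{regular} with $N>2^h$.
\end{proof}

\begin{Remarks}\
\begin{enumerate}[label=(\arabic*)]
\item By $(c)$, there is no unbounded function $F$ such that
$H_0^{\mathrm{reg}}(\Phi)\geq F(H_0^{\min}(\Phi))$ for all channels. Replacing
$\Phi$ on the right by a fixed tensor power does not help.
\item The lower bound \ref{lower} is asserted only for equal kernels modules.
For arbitrary modules with $\mu(M)=\mu(M')=N\geq2$, our results place the least
value of $\mu(M\boxtimes M')$ between $N$ and $4N-4$. We do not know its exact
value, nor whether the constant $4$ in \ref{regular} can be lowered.
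\end{enumerate}
\end{Remarks}

\end{document}
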